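\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\title{Arbitrarily large unavoidable $1$-separated sets in the Euclidean plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\maketitle

\begin{abstract}
Call a finite set $K$ unavoidable if every red/blue coloring of the ambient Euclidean space has two red points at distance $1$ or a blue congruent copy of $K$. Conlon and Fox (2019) proved that, in a fixed dimension, an unavoidable $1$-separated set of diameter $R$ has $O(\log R)$ points, and they raised the problem of removing the dependence on $R$. We show that this is impossible already in the plane. The geometric progression $\{q,q^2,\dots,q^m\}$ is unavoidable for every integer $q \ge C^{\sqrt m}$, which gives examples with $c(\log R)^{2/3}$ points. We also show that for $q \ge C^m$ this progression remains unavoidable when red is replaced by $r$ colors, each free of unit distances, exactly when $r$ is less than the chromatic number of the plane. No regularity of the colorings is assumed.
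\end{abstract}

\section{Introduction}

Let $\E^n$ be $n$-dimensional Euclidean space, and let $\ell_m$ be an $m$-term arithmetic progression whose common difference has length $1$. A set is \emph{$t$-separated} if no two of its points are closer than $t$, and a \emph{copy} of a set always means a congruent copy. The notation $\E^n \to (S_1,\dots,S_k)$ means that in every $k$-coloring of $\E^n$ there is an $i$ for which the $i$th color class contains a copy of $S_i$. When $k=2$, we call the colors red and blue. The chromatic number of the plane, $\chi(\E^2)$, is the least number of colors in a coloring of $\E^2$ with no monochromatic copy of $\ell_2$.

The problem of describing the sets $K$ with $\E^n \to (\ell_2,K)$ goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E75}. Much of the work on it concerns the plane. The known results include the following.

\begin{itemize}
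    \item $\E^2 \to (\ell_2,K)$ whenever $|K| \le 3$ (Erd\H{o}s et al.\ \cite{E75}), and in fact whenever $|K| \le 4$ (Juh\'asz \cite{J79}).
    \item $\E^2 \not\to (\ell_2,K)$ for a suitable regular heptagon together with its center (Csizmadia and T\'oth \cite{CT94}).
    \item $\E^2 \to (\ell_2,\ell_5)$ (Tsaturian \cite{T17}), recently improved to $\E^2 \to (\ell_2,\ell_7)$ (Hoff, Hu and Liu \cite{HHL26}).
    \item $\E^2 \to (\ell_2,\ell_2,\ell_3)$ (Hoff, Hu and Liu \cite{HHL26}).
    \item $\E^n \to (\ell_2,K)$ whenever $|K| \le 2^{cn}$, for some constant $c>0$ (Szlam \cite{S01}).
\end{itemize}

Every subset $K$ of a unit sphere satisfies $\E^n \to (\ell_2,K)$, because the unit sphere around a red point is blue. To ask how large $K$ can be, one therefore imposes a separation condition. Let $f_n(R)$ be the largest size of a $1$-separated set $K \subset \E^n$ of diameter at most $R$ with $\E^n \to (\ell_2,K)$. Using a random periodic coloring, Conlon and Fox \cite{CF19} proved that
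\[
f_n(R) \le 10^{4n}\log_2 (R+1) \qquad (R>1).
\]
They ended their paper with the problem of removing the dependence on $R$. Besides its own interest, a bound independent of $R$ would answer a question from \cite{E75}, by showing that for every sufficiently large finite $K \subset \E^n$ some two-coloring has no monochromatic copy of $K$.

We show that there is no such bound, even in the plane. For integers $m \ge 1$ and $q \ge 2$, let
\[
G_{m,q} := \{q,q^2,\dots,q^m\},
\]
regarded as a set of points on a line.

\begin{theorem}\label{thm:one}
There is an absolute constant $C>1$ such that $\E^2 \to (\ell_2,G_{m,q})$ for all integers $m \ge 1$ and $q \ge C^{\sqrt m}$.
\end{theorem}

The set $G_{m,q}$ is $1$-separated, and for $q = \lceil C^{\sqrt m}\rceil$ its diameter is $\exp(O(m^{3/2}))$. Hence there is an absolute constant $c>0$ with
\[
f_2(R) \ge c(\log R)^{2/3} \qquad (R \ge 2).
\]
We do not determine the exact order of $f_2(R)$, which lies between $(\log R)^{2/3}$ and $\log R$.

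Since $f_n \ge f_2$ for $n \ge 2$, the dependence on $R$ cannot be removed in any of these dimensions. On the line it can be removed, by a standard use of the local lemma of Erd\H{o}s and Lov\'asz \cite{EL75}.\footnote{A $1$-separated set of at least $80$ reals has a $2$-separated subset $K'$ of size $40$. Mark each real independently with probability $1/2$, and color $x$ red if $x$ is marked and $x+1$ is not. A copy of $K'$ is blue with probability $(3/4)^{40}$, and this event shares marks with at most $12800$ others. As $12801e(3/4)^{40}<1$, the local lemma and compactness give $f_1(R)<80$.} So $f_n$ is bounded if and only if $n=1$.

Our second result allows several colors to be free of unit distances. If there are $\chi(\E^2)$ of them, they can cover the plane, and nothing can be forced in a further color. With any smaller number, arbitrarily large separated sets are forced.

\begin{theorem}\label{thm:many}
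There is an absolute constant $C>1$ such that, for all integers $1 \le r < \chi(\E^2)$, $m \ge 1$ and $q \ge C^m$,
\[
\E^2 \to (\underbrace{\ell_2,\dots,\ell_2}_{r},G_{m,q}).
\]
\end{theorem}

By the recent bound $\chi(\E^2) \ge 6$ of OpenAI \cite{O26}, one may take $r=5$.

Both proofs begin by replacing the color classes with measurable sets. This step rests on a rigidity theorem from the preprint \cite{O26}, which Hoff, Hu and Liu \cite{HHL26} have applied to particular small configurations by means of linear programming. It is not needed if the coloring is measurable to begin with. We then place $G_{m,q}$ at random and adjust it by smaller and smaller rotations about its origin. The $j$th rotation carries the point $q^j$ to a place where nearly all nearby points have the last color, while the earlier points hardly move. A small random translation then finishes the proof. The main difficulty is that each point can move in only one direction, along an arc which may contain no suitable place, and the earlier rotations may have steered it onto such an arc.

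Section \ref{sec:prelim} contains the reduction to measurable sets and two Fourier estimates. In Section \ref{sec:mains} we set up the rotation process. We analyze it for Theorem \ref{thm:one} in Section \ref{subsec:one}, and for Theorem \ref{thm:many} in Section \ref{subsec:many}.

\section{Preliminaries and Notation}\label{sec:prelim}

We identify $\E^2$ with $\C$, so that $x+uK$ is a copy of $K$ for every $x \in \C$ and every $u$ in the unit circle $S^1$. The uniform probability measure on $S^1$ is $\sigma$, the closed disk with center $y$ and radius $\rho$ is $D(y,\rho)$, and $\Vol_1$ and $\Vol_2$ denote length and area. We write $X \lesssim Y$ when $X$ is at most an absolute constant times $Y$. Fourier transforms are taken with the kernel $e^{-2\pi i \xi\cdot x}$.

A measurable set $A \subset \C$ is \emph{essentially $\ell_2$-free} if $\one_A(x)\one_A(x+u)=0$ for almost every $(x,u) \in \C \times S^1$.

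\subsection{A reduction to measurable sets}\label{sec:transfer}

Let $\Qb \subset \C$ be the set of algebraic numbers, and let $\mathbb{U} = \Qb \cap S^1$. These sets are countable, and they are dense in $\C$ and $S^1$ respectively. Let $\mathcal{D}$ be the compact group of all homomorphisms $\psi:(\Qb,+) \to S^1$. Let $\mathcal{C} \subset \mathcal{D}$ consist of the characters $a \mapsto e^{i\xi\cdot a}$ with $\xi \in \mathbb{R}^2$; this set is $\sigma$-compact, and hence Borel. The group $\mathbb{U}$ acts on $\mathcal{D}$ by $(u\psi)(a)=\psi(ua)$, and this action preserves $\mathcal{C}$. The following is \cite[Theorem 2.3]{O26}.

\begin{theorem}\label{thm:rigid}
If $\nu$ is a $\mathbb{U}$-invariant Borel probability measure on $\mathcal{D}$ and $\nu(\mathcal{C})=0$, then $\nu$ is Haar measure. In particular, $\int \psi(a)\,d\nu(\psi)=0$ for every nonzero $a \in \Qb$.
\end{theorem}

In \cite{O26}, this is used to turn a proper coloring of the plane into a measurable one with almost no monochromatic unit pairs. The next lemma follows the same argument. We give the details, since we must also keep track of the copies of $K$.

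\begin{lemma}\label{lem:transfer}
Let $K \subset \Qb$ be finite. Suppose that some $(r+1)$-coloring of $\E^2$ has no monochromatic $\ell_2$ in the first $r$ colors and no copy of $K$ in the last. Then there are essentially $\ell_2$-free sets $A_1,\dots,A_r$ whose union meets $x+uK$ for almost every $(x,u) \in \C \times S^1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of maps $z \mapsto a+uz$ with $a \in \Qb$ and $u \in \mathbb{U}$. Let $\Omega$ be the set of colorings $\omega:\Qb \to \{1,\dots,r+1\}$ that avoid the configurations in the statement. This is a nonempty compact metrizable space on which $\Gamma$ acts. As $\Gamma$ is solvable, it is amenable, so $\Omega$ carries a $\Gamma$-invariant probability measure $\mu$.

For $a \in \Qb$, define a unitary operator on $L^2(\mu)$ by $(T_af)(\omega)=f(\omega(\cdot+a))$. By the spectral theorem, $T_a=\int_{\mathcal{D}}\psi(a)\,d\Pi(\psi)$ for a projection-valued measure $\Pi$. Put $\Pi_0=\Pi(\mathcal{C})$. This projection commutes with every $T_a$.

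We claim that $f$ lies in the range of $\Pi_0$ if and only if $a \mapsto T_af$ is continuous for the Euclidean topology on $\Qb$. If the spectral measure of $f$ is carried by $\mathcal{C}$, then continuity follows from dominated convergence. Conversely, suppose that $a \mapsto T_af$ is continuous. It is then uniformly continuous, so $\langle T_af,f\rangle$ extends to a continuous positive definite function on $\C$. Bochner's theorem represents this function by a measure on $\mathbb{R}^2$, which we view as a measure on $\mathcal{C}$. A measure on $\mathcal{D}$ is determined by its Fourier coefficients, so this is the spectral measure of $f$, and the claim follows.

By the claim, the range of $\Pi_0$ contains the constants and is closed under $f \mapsto |f|$. If $f \ge 0$, then $|\Pi_0f|$ is in the range and is at least as close to $f$ as $\Pi_0f$ is. Hence $\Pi_0f=|\Pi_0f| \ge 0$. So $\Pi_0$ preserves inequalities.

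For $1 \le c \le r$, let $f_c$ be the indicator of the event $\omega(0)=c$, and let $h_c=\Pi_0f_c \ge 0$. For $a \in \Qb$ and $u \in \mathbb{U}$ we have $\sum_c\sum_{k \in K}T_{a+uk}f_c \ge 1$. Applying $\Pi_0$ gives
\begin{equation}\label{eq:cover}
\sum_{c=1}^r\sum_{k \in K}T_{a+uk}h_c \ge 1.
\end{equation}
The spectral measure of $f_c$ has Fourier coefficients $\mu(\omega(a)=\omega(0)=c)$, so it is $\mathbb{U}$-invariant. By Theorem \ref{thm:rigid}, its restriction to $\mathcal{D}\setminus\mathcal{C}$ is a multiple of Haar measure, and contributes nothing when $a \ne 0$. Therefore
\begin{equation}\label{eq:orth}
\langle T_uh_c,h_c\rangle=\langle T_uf_c,f_c\rangle=0 \qquad (u \in \mathbb{U}).
\end{equation}

The map $a \mapsto T_ah_c$ extends to a uniformly continuous map $x \mapsto h_{c,x}$ from $\C$ to the nonnegative functions in $L^2(\mu)$. Taking limits in \eqref{eq:cover} and \eqref{eq:orth}, we see that for every $x \in \C$ and $u \in S^1$, almost surely,
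\begin{equation}\label{eq:both}
\sum_{c=1}^r\sum_{k \in K}h_{c,x+uk} \ge 1 \qquad\text{and}\qquad h_{c,x}h_{c,x+u}=0 \quad (1 \le c \le r).
\end{equation}
There are jointly measurable functions $F_c(x,\omega) \ge 0$ such that $F_c(x,\cdot)=h_{c,x}$ almost surely for each $x$. Indeed, let $\pi_k$ round $x$ to a grid so fine that $\|h_{c,\pi_k(x)}-h_{c,x}\|_2 \le 2^{-k}$ for all $x$, and take $F_c(x,\omega)=\limsup_k h_{c,\pi_k(x)}(\omega)$. By Fubini's theorem, there is an $\omega$ for which the functions $F_c(\cdot,\omega)$ satisfy \eqref{eq:both} for almost every $(x,u)$. The sets $A_c=\{x:F_c(x,\omega)>0\}$ are as required.
\end{proof}

\subsection{Two Fourier estimates}

For a measurable set $A \subset \C$ and $0<\delta \le 1$, the \emph{$\delta$-density} of $A$ is the function
\[
g(x)=\frac{\Vol_2(A \cap D(x,\delta))}{\pi\delta^2}.
\]
Since $D(x,\delta)\setminus D(x',\delta)$ has area at most $2\delta|x-x'|$, we have
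\begin{equation}\label{eq:lip}
|g(x)-g(x')| \le |x-x'|/\delta.
\end{equation}
Our first estimate says that replacing $A$ by $g$ creates few unit distances. It is a version of Bukh's zooming-out lemma \cite{B08}; see also Bourgain \cite{B86}.

\begin{lemma}\label{lem:zoom}
Let $g$ be the $\delta$-density of an essentially $\ell_2$-free set $A$. For every $y \in \C$ and $\rho \ge 1$,
\[
\int_{D(y,\rho)}\int_{S^1}g(x)g(x+u)\,d\sigma(u)\,dx \lesssim \rho^2\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator of $A \cap D(y,\rho+2)$, and let $\phi$ be the uniform probability density on $D(0,\delta)$. Then $g=f*\phi$ on $D(y,\rho+1)$, so by Plancherel's theorem the left side is at most $\int|\hat f|^2|\hat\phi|^2\hat\sigma$. On the other hand, $\int|\hat f|^2\hat\sigma=0$ because $A$ is essentially $\ell_2$-free. We have $|\hat\sigma(\xi)|=|J_0(2\pi|\xi|)| \lesssim |\xi|^{-1/2}$, where $J_0$ is the Bessel function, and
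\[
0 \le 1-|\hat\phi(\xi)|^2 \lesssim \min\{1,\delta|\xi|\} \le (\delta|\xi|)^{1/2}.
\]
So the two integrals differ by $O(\sqrt\delta\,\|f\|_2^2)$, and $\|f\|_2^2 \lesssim \rho^2$.
\end{proof}

The second estimate compares averages along a long segment with averages over a neighborhood of that segment. The proof is the usual integration over directions, as in Kaufman's work on projections \cite{K68}. Let $\T=\mathbb{R}^2/P\mathbb{Z}^2$ for some $P>0$. For a Borel function $F:\T \to [0,1]$, a length $\ell>0$ and a probability measure $\kappa$ on $\C$, write
\[
M_\ell F(y,w)=\frac1\ell\int_0^\ell F(y+tw)\,dt, \qquad F^\kappa(y)=\int F(y+z)\,d\kappa(z).
\]

\begin{lemma}\label{lem:segment}
Suppose that $\kappa$ is supported in $D(0,\rho)$, and let $(y,w)$ be uniformly distributed on $\T \times S^1$. For every $\lambda>0$,
\[
\Prob\big(|M_\ell F(y,w)-M_\ell F^\kappa(y,w)| \ge \lambda\big) \lesssim \frac{\rho}{\lambda^2\ell}.
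\]
\end{lemma}

\begin{proof}
For fixed $w$, the operator $M_\ell$ multiplies the Fourier coefficient at $\xi \in P^{-1}\mathbb{Z}^2$ by a number of modulus at most $\min\{1,(\pi\ell|\xi\cdot w|)^{-1}\}$. For $\xi \ne 0$, the square of this bound has average $O(1/(\ell|\xi|))$ over $w \in S^1$. Also $|1-\hat\kappa(\xi)| \le \min\{2,2\pi\rho|\xi|\}$, so $|1-\hat\kappa(\xi)|^2 \le 4\pi\rho|\xi|$. By Parseval's identity, the mean square of $M_\ell(F-F^\kappa)$ is therefore
\[
\lesssim \sum_{\xi \ne 0}|\hat F(\xi)|^2\,\frac{\rho|\xi|}{\ell|\xi|} \le \frac\rho\ell.
\]
The lemma follows from Markov's inequality.
\end{proof}

\section{Proofs of main theorems}\label{sec:mains}

The two proofs use the same process, with different parameters. Suppose for a contradiction that some $(r+1)$-coloring of the plane has no monochromatic $\ell_2$ in the first $r$ colors and no copy of $G_{m,q}$ in the last. Let $A_1,\dots,A_r$ be given by Lemma \ref{lem:transfer}. For a large integer $P$, put
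\[
A_c'=(A_c \cap [1,P-1]^2)+P\mathbb{Z}^2, \qquad A'=A_1' \cup\dots\cup A_r'.
\]
Distinct translates of the square $[1,P-1]^2$ are at distance at least $2$, so each $A_c'$ is essentially $\ell_2$-free. We regard periodic sets and functions as living on $\T=\mathbb{R}^2/P\mathbb{Z}^2$ when convenient.

The process depends on a positive integer $N$ and a number $0<\delta \le 1$. We set
\[
\eta=\frac1{6m}, \qquad L=\frac{2\pi q}{N},
\]
and we will always choose $N$ and $\delta$ so that
\begin{equation}\label{eq:fine}
L/q \le \eta\delta.
\end{equation}
Let $g$ be the $\delta$-density of $A'$, and call a point $y$ \emph{light} if $g(y) \le 2\eta$.

Choose $(x,u,\theta)$ uniformly from $\T \times S^1 \times [0,2\pi)$. The pair $(x,u)$ gives the initial position of $G_{m,q}$, and $\theta$ is the angle through which we rotate it. After rotation through an angle $\varphi$, the $j$th point is at
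\[
y_j(\varphi)=x+ue^{i\varphi}q^j.
\]
For $j \ge 1$, let $\mathcal{P}_j$ be the partition of $[0,2\pi)$ into $Nq^{j-1}$ equal half-open intervals, and let $I_j$ be the member of $\mathcal{P}_j$ that contains $\theta$. Let $S_j$ be the event that
\[
g(y_k(\varphi)) \le 3\eta \quad\text{for all } 1 \le k \le j \text{ and all } \varphi \in I_{k+1}.
\]
Write $p_j=\Prob(S_j)$, so that $p_0=1$. We record three features of this setup.

\begin{enumerate}
    \item The events $S_j$ are decreasing, and $S_{j-1}$ is determined by $x$, $u$ and $I_j$.
    \item As $\varphi$ runs over an interval of $\mathcal{P}_j$, the point $y_j(\varphi)$ traces an arc of length $L$. Over an interval of $\mathcal{P}_{j+1}$, it traces an arc of length $L/q$.
    \item Fix $j$ and an interval $J$ with left endpoint $\varphi_0$. Call $y=y_j(\varphi_0)$ and $w=iue^{i\varphi_0}$ the \emph{initial point and direction} of $y_j$ on $J$. Then $(y,w)$ is uniformly distributed on $\T \times S^1$, and for $t \ge 0$,
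    \begin{equation}\label{eq:tangent}
    \big|y_j(\varphi_0+tq^{-j})-(y+tw)\big| \le \frac{t^2}{2q^j}.
    \end{equation}
\end{enumerate}

Our assumption on the coloring forces the process to fail almost always.

\begin{lemma}\label{lem:fail}
We have $p_m \le 8(q^m+1)/P$.
\end{lemma}

\begin{proof}
Choose $z$ uniformly from $D(0,\delta)$, independently of $(x,u,\theta)$, and let $K'=x+z+ue^{i\theta}G_{m,q}$. Given $(x,u,\theta)$, the $j$th point of $K'$ lies in $A'$ with probability $g(y_j(\theta))$. On the event $S_m$, these probabilities sum to at most $3\eta m=1/2$. So $K'$ misses $A'$ with probability at least $p_m/2$.

On the other hand, $(x+z,ue^{i\theta})$ is uniformly distributed on $\T \times S^1$. Represent $x+z$ by a point of $[0,P)^2$. Except with probability at most $4(q^m+1)/P$, we then have $K' \subset [1,P-1]^2$. In that case $K'$ almost surely meets $A'$, by Lemma \ref{lem:transfer}.
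\end{proof}

It thus suffices to bound $p_m$ from below by a positive number that does not depend on $P$. Fix $0<\alpha<1$. Given $x$ and $u$, call $I \in \mathcal{P}_j$ \emph{poor} if $y_j(\varphi)$ is light for less than an $\alpha$ proportion of the angles $\varphi \in I$. Let $B_j$ be the event that $I_j$ is poor.

\begin{lemma}\label{lem:step}
If $\Prob(S_{j-1} \cap B_j) \le p_{j-1}/2$, then $p_j \ge \alpha p_{j-1}/2$.
\end{lemma}

\begin{proof}
Condition on values of $x$, $u$ and $I_j$ for which $S_{j-1}$ holds and $I_j$ is not poor. Of the $q$ intervals of $\mathcal{P}_{j+1}$ inside $I_j$, at least $\alpha q$ contain an angle $\varphi$ for which $y_j(\varphi)$ is light. By \eqref{eq:lip} and \eqref{eq:fine}, we have $g(y_j(\cdot)) \le 3\eta$ throughout each of these intervals. So $S_j$ has conditional probability at least $\alpha$, and $p_j \ge \alpha\Prob(S_{j-1}\setminus B_j)$.
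\end{proof}

What remains is to show that poor intervals are rare even among the exponentially few intervals that have survived the earlier steps.

\subsection{Case $r=1$}\label{subsec:one}

Here we prove Theorem \ref{thm:one}. Now $A'$ itself is essentially $\ell_2$-free. Suppose that $q \ge C^{\sqrt m}$, and take
\[
N=q, \qquad \delta=q^{-1/2}, \qquad \alpha=\frac1{4\pi}, \qquad \beta=q^{-1/16}, \qquad s=\lceil 4\sqrt m\,\rceil.
\]
Thus $L=2\pi$, and an interval is poor when the light points on its arc have total length less than $1/2$. Since $m \le 4^{\sqrt m}$ and $s \le 5\sqrt m$, a sufficiently large $C$ ensures that
\begin{equation}\label{eq:params}
33/q \le \eta\delta \qquad\text{and}\qquad 8\pi\beta\cdot 32^{2s} \le 1.
\end{equation}
In particular, \eqref{eq:fine} holds.

We first show that segments on which $g$ is mostly large are rare, in every location and in every direction. The reason is that any two nearby parallel segments of this kind span many unit distances. For $v \in S^1$, let
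\[
Z_v=\big\{y:\Vol_1(\{t \in [0,4]:g(y+tv)<\eta\}) \le 1/2\big\}.
\]
This set is periodic. It is also closed, by Fatou's lemma and the continuity of $g$.

\begin{lemma}\label{lem:rare}
Let $v \in S^1$, and let $Q$ be a square of side length $1/2$ with a side parallel to $v$. Then $\Vol_2(Z_v \cap Q) \le \beta\Vol_2(Q)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $v=(0,1)$ and $Q=[0,1/2]^2$. Let $X$ be the projection of $Z_v \cap Q$ to the first coordinate. Given $a,a' \in X$, pick $b,b' \in [0,1/2]$ with $(a,b),(a',b') \in Z_v$, and put $d=\sqrt{1-(a'-a)^2}$. For $t \in [1/2,5/2]$, both $t-b$ and $t+d-b'$ lie in $[0,4]$. Each of the inequalities
\[
g(a,t) \ge \eta, \qquad g(a',t+d) \ge \eta
\]
therefore fails for a set of such $t$ of measure at most $1/2$. So both hold on a set of measure at least $1$. Integrating over $a$ and $a'$ gives
\[
\eta^2\Vol_1(X)^2 \le \int_0^{1/2}\!\!\int_0^{1/2}\!\!\int_{1/2}^{5/2}g(a,t)\,g\Big(a',t+\sqrt{1-(a'-a)^2}\Big)\,dt\,da'\,da.
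\]
Substitute $a'=a+\sin\varphi$, a change of variables with Jacobian at most $1$. This bounds the right side by
\[
2\pi\int_{D(0,3)}\int_{S^1}g(y)g(y+w)\,d\sigma(w)\,dy,
\]
which is $O(\sqrt\delta)$ by Lemma \ref{lem:zoom}. Hence
\[
\frac{\Vol_2(Z_v \cap Q)}{\Vol_2(Q)} \le 2\Vol_1(X) \lesssim \frac{\delta^{1/4}}\eta=6mq^{-1/8}.
\]
For large $C$, this shows that the ratio is at most $\beta$.
\end{proof}

Next we relate poor intervals to the sets $Z_v$. For $w \in S^1$, let $v(w)$ be a $q$th root of unity nearest to $w$, so that $|w-v(w)| \le \pi/q$.

\begin{lemma}\label{lem:poor}
Let $k \ge 0$ and $j \ge 2k+1$ be integers, and put $\ell=2\pi q^k$. Let $J \in \mathcal{P}_{j-k}$, and let $y$ and $w$ be the initial point and direction of $y_j$ on $J$. Among the intervals of $\mathcal{P}_j$ inside $J$, the proportion that are poor is at most $\pi M_\ell\one_{Z_{v(w)}}(y,w)$.
\end{lemma}

\begin{proof}
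The arc traced by $y_j$ on $J$ has length $\ell$. Let $\gamma(t)$, for $0 \le t<\ell$, be its parametrization by arc length. By \eqref{eq:tangent},
\[
|\gamma(t)-(y+tw)| \le 2\pi^2q^{2k-j}<20/q.
\]
Consider a poor interval, corresponding to $t \in [a,a+2\pi)$. If $t \in [a,a+2]$ and $t' \in [0,4]$, then $t+t' \in [a,a+2\pi)$, and by \eqref{eq:params},
\[
|\gamma(t+t')-(y+tw+t'v(w))| \le \frac{20}q+\frac{4\pi}q \le \eta\delta.
\]
By \eqref{eq:lip}, the inequality $g(y+tw+t'v(w))<\eta$ implies that $\gamma(t+t')$ is light. For fixed $t$, this happens for a set of $t'$ of measure less than $1/2$. So $y+tw \in Z_{v(w)}$ for every $t \in [a,a+2]$. Each poor interval thus contributes at least $2$ to $\int_0^\ell\one_{Z_{v(w)}}(y+tw)\,dt$. As $J$ contains $\ell/(2\pi)$ intervals of $\mathcal{P}_j$, the lemma follows.
\end{proof}

We can now estimate the probability of a poor interval, relative to the state of the process $s$ steps earlier.

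\begin{lemma}\label{lem:lookback}
For $1 \le j \le m$ we have $\Prob(B_j) \le \pi\beta$. If moreover $j>2s$, then
\[
\Prob(S_{j-s-1} \cap B_j) \le 2\pi\beta\,p_{j-s-1}+\frac{32^{-m}}4.
\]
\end{lemma}

\begin{proof}
Fix a $q$th root of unity $v$, and let $F=\one_{Z_v}$. Let $\kappa$ be the uniform measure on the square of side length $1/2$ centered at $0$ with a side parallel to $v$. Lemma \ref{lem:rare} says that $F^\kappa \le \beta$ everywhere. In particular, $F$ has mean at most $\beta$ on $\T$. The first claim now follows by taking expectations in Lemma \ref{lem:poor} with $k=0$, since $y$ is uniform given $w$.

For the second claim, put $\ell=2\pi q^s$, and let $y$ and $w$ be the initial point and direction of $y_j$ on $I_{j-s}$. The pair $(y,w)$ is uniformly distributed, because $I_{j-s}$ is independent of $(x,u)$. Let $X$ be the event that $M_\ell\one_{Z_v}(y,w)>2\beta$ for some $q$th root of unity $v$. Applying Lemma \ref{lem:segment} to each $v$, with $\lambda=\beta$ and $\rho=1$, we obtain
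\[
\Prob(X) \lesssim \frac{q}{\beta^2\ell} \le q^{9/8-s} \le q^{-2\sqrt m} \le C^{-2m}.
\]
So $\Prob(X) \le 32^{-m}/4$ when $C$ is large.

The event $S_{j-s-1}\setminus X$ is determined by $x$, $u$ and $I_{j-s}$. Given any values of these for which it holds, Lemma \ref{lem:poor} with $k=s$ shows that $B_j$ has conditional probability at most $2\pi\beta$. Adding $\Prob(X)$ gives the claim.
\end{proof}

To finish, we show by induction that $p_j \ge p_{j-1}/32$ for $1 \le j \le m$. Inductions of this kind are familiar from the one-sided local lemma of Peres and Schlag \cite{PS10}. Suppose that the inequality holds for all smaller indices, so that $p_{j-1} \ge 32^{-(j-1)}$. If $j \le 2s$, then Lemma \ref{lem:lookback} and \eqref{eq:params} give
\[
\Prob(S_{j-1} \cap B_j) \le \pi\beta \le \pi\beta\cdot 32^{2s}p_{j-1} \le \frac{p_{j-1}}2.
\]
If $j>2s$, then $S_{j-1} \subset S_{j-s-1}$ and $p_{j-s-1} \le 32^sp_{j-1}$, so
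\[
\Prob(S_{j-1} \cap B_j) \le 2\pi\beta\cdot 32^sp_{j-1}+\frac{32^{-m}}4 \le \frac{p_{j-1}}2.
\]
In both cases, Lemma \ref{lem:step} yields $p_j \ge p_{j-1}/(8\pi) \ge p_{j-1}/32$.

It follows that $p_m \ge 32^{-m}$. None of our constants depends on $P$, so this contradicts Lemma \ref{lem:fail} once $P$ is large. Theorem \ref{thm:one} is proved.

\subsection{General Case}\label{subsec:many}

We turn to Theorem \ref{thm:many}. Several colors can together cover a whole strip, so Lemma \ref{lem:rare} is no longer available. Instead we show that points where $g$ is small have positive density everywhere, and we use much longer arcs.

By the de Bruijn--Erd\H{o}s theorem \cite{dBE51}, there is a finite set $H \subset \C$ whose unit distance graph has chromatic number $\chi(\E^2)$. Fix such a set, let $h=|H|$, and choose $\rho$ with $H \subset D(0,\rho-1)$. The numbers $h$ and $\rho$ are absolute constants, and $r<h$. Suppose that $q \ge C^m$, and take
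\[
N=\lceil q^{3/4}\rceil, \qquad \delta=q^{-1/4}, \qquad \alpha=\frac1{4h}.
\]
Then $\pi q^{1/4} \le L \le 2\pi q^{1/4}$. For large $C$ we have
\begin{equation}\label{eq:params2}
\frac Lq \le \frac{L^2}{2q} \le 2\pi^2q^{-1/2} \le \eta\delta,
\end{equation}
so \eqref{eq:fine} holds.

Let $F$ be the indicator of $\{y:g(y) \le \eta\}$. Choose $z \in D(0,1)$, $w \in S^1$ and $a \in H$ independently and uniformly, and let $\kappa$ be the law of $z+wa$. This measure is supported in $D(0,\rho)$.

\begin{lemma}\label{lem:dense}
For every $y$, we have $F^\kappa(y) \ge 2\alpha$.
\end{lemma}

\begin{proof}
Let $g_c$ be the $\delta$-density of $A_c'$, and let $U_c=\{g_c>\eta/r\}$. Since $g \le g_1+\dots+g_r$, we have $F=1$ outside $U_1 \cup\dots\cup U_r$.

Consider the random copy $H'=y+z+wH$. Fix a color $c$ and points $a,a' \in H$ at distance $1$. The vector $w(a'-a)$ is uniform on $S^1$. Given $w$, the point $y+z+wa$ lies in $D(y,\rho)$ and has probability density at most $1/\pi$. By Lemma \ref{lem:zoom}, the probability that the images of $a$ and $a'$ both lie in $U_c$ is therefore
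\[
\lesssim (r/\eta)^2\rho^2\sqrt\delta \lesssim m^2q^{-1/8}.
\]
There are at most $h^3$ choices of $c$, $a$ and $a'$. So, for large $C$, with probability at least $1/2$ no $U_c$ contains two points of $H'$ at distance $1$. When this happens, the sets $U_c$ cannot cover $H'$, because $r<\chi(\E^2)$, and so $F=1$ at some point of $H'$. Hence $F^\kappa(y) \ge 1/(2h)$.
\end{proof}

\begin{lemma}\label{lem:poormany}
For $1 \le j \le m$, we have $\Prob(B_j) \lesssim q^{-1/4}$.
\end{lemma}

\begin{proof}
Let $y$ and $w$ be the initial point and direction of $y_j$ on $I_j$. Suppose that $0 \le t<L$ and $F(y+tw)=1$. By \eqref{eq:lip}, \eqref{eq:tangent} and \eqref{eq:params2}, the point at arc length $t$ along the arc traced by $y_j$ is light. So if $I_j$ is poor, then $M_LF(y,w)<\alpha$. On the other hand, $M_LF^\kappa(y,w) \ge 2\alpha$ by Lemma \ref{lem:dense}. Since $(y,w)$ is uniformly distributed, Lemma \ref{lem:segment} gives $\Prob(B_j) \lesssim \rho/(\alpha^2L) \lesssim q^{-1/4}$.
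\end{proof}

As $q \ge C^m$, a sufficiently large $C$ makes $\Prob(B_j) \le \frac12(\alpha/2)^m$ for every $j$. Lemma \ref{lem:step} and induction then give $p_j \ge (\alpha/2)^j$ for $1 \le j \le m$. For large $P$ this again contradicts Lemma \ref{lem:fail}, which proves Theorem \ref{thm:many}.

\end{document}
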